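\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}

\title{Additive $\chi$-bounds for graphs with no long hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{hole} is an induced cycle of length at least four. We prove that for all $\ell$ and $n$ there is a constant $c$ such that every graph $G$ with no hole of length at least $\ell$ and no induced $K_n-e$ satisfies $\chi(G)\le\omega(G)+c$. Lan and Wang asked for such a bound in the much smaller class of diamond-free graphs with no long induced path. We also determine exactly which graphs can take the place of $K_n-e$: for $\ell\ge7$, they are the induced subgraphs of $P_4$, of the paw, and of the graphs $K_n-e$.
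\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. As usual, $\chi(G)$ and $\omega(G)$ are the chromatic number and the clique number of $G$, and $P_t$, $C_t$, $K_t$ are the path, cycle and complete graph with $t$ vertices. Deleting one edge from $K_n$ gives $K_n-e$, and $K_4-e$ is the \emph{diamond}. The \emph{paw} is a triangle with a pendant edge. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. A \emph{hole} is an induced cycle with at least four vertices.

A class closed under induced subgraphs is \emph{$\chi$-bounded} if $\chi\le f(\omega)$ holds throughout the class for some function $f$. Gy\'arf\'as~\cite{Gy} proved this for $P_t$-free graphs, and conjectured it for the larger class of graphs with no hole of length at least $\ell$. That class contains all chordal graphs, and the step from paths to holes took thirty years; it was made by Chudnovsky, Scott and Seymour~\cite{CSS}. The two classes are still far apart quantitatively. For $P_t$-free graphs there is now a quasi-polynomial bound~\cite{ZHZ}, and a polynomial one when $t\le7$~\cite{HZ}. For holes we know of no published subexponential bound, even when every hole has length four; see~\cite{SS}.

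We study \emph{additive} bounds, those of the form $\chi\le\omega+c$. Among diamond-free graphs they have been obtained one path at a time. Randerath proved $\chi\le\omega+1$ when $P_5$ is excluded (see~\cite{SR}). Cameron, Huang and Merkel~\cite{CHM} proved $\chi\le\omega+3$ when $P_6$ is excluded, and this was refined in~\cite{GHJM}. Lan and Wang~\cite{LW} reached the same bound for $P_7$, settling a question of Schiermeyer. For longer paths the bound in~\cite{SR} is $(t-2)(\omega-1)$. Ju and Huang~\cite{JH1,JH2} singled out the graphs $K_n-e$ in their study of the related inequality $\chi\le\max\{\omega,c\}$, and proved it for $\{P_5,K_n-e\}$-free graphs. Lan and Wang asked whether the pattern continues.

\begin{problem}[\cite{LW}]\label{prob:LW}
Given $t\ge8$, is $\chi-\omega$ bounded on the class of $\{P_t,\text{diamond}\}$-free graphs?
\end{problem}

We show that induced paths need not be restricted at all. It is enough to exclude long holes, and the diamond may be replaced by any $K_n-e$.

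\begin{theorem}\label{thm:main}
For all integers $\ell,n\ge4$ there is a constant $c$ such that every $(K_n-e)$-free graph $G$ with no hole of length at least $\ell$ satisfies $\chi(G)\le\omega(G)+c$.
\end{theorem}

A $P_t$-free graph has no hole of length at least $t+1$, so Problem~\ref{prob:LW} has a positive answer. Theorem~\ref{thm:main} is also the main case of a complete classification.

\begin{theorem}\label{thm:dichotomy}
Let $H$ be a graph and let $\ell\ge7$. Then $\chi-\omega$ is bounded on the class of $H$-free graphs with no hole of length at least $\ell$ if and only if $H$ is an induced subgraph of $P_4$, of the paw, or of $K_n-e$ for some $n$. The same criterion holds for $\{P_t,H\}$-free graphs, for each $t\ge7$.
\end{theorem}

We derive Theorem~\ref{thm:main} from the following statement about degrees.

\begin{theorem}\label{thm:degree}
For all integers $\ell,n\ge4$ there is an integer $d$ with the following property. Every nonnull $(K_n-e)$-free graph $G$ with no hole of length at least $\ell$ has either a vertex in no clique of size $d$, or a vertex of degree less than $\omega(G)+d$.
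\end{theorem}

The central step is in Section~\ref{sec:frames}. It shows that a stable set $X$ can reach many vertices in only $O(|X|)$ pairwise anticomplete cliques, provided that each vertex of $X$ has few neighbors in each clique. The proof merges connected sets until a long induced path appears, and then continues on one side of that path. Passing to one side is in the spirit of the Dirac-type theorem of Chv\'atal, Rusu and Sritharan~\cite{CRS}. Section~\ref{sec:anti} produces many pairwise anticomplete cliques. It uses a tree built from Gy\'arf\'as paths, a construction already applied to graphs with no long hole in~\cite{KLNS,Se}. In Section~\ref{sec:degree}, large minimum degree yields a random set that contradicts Section~\ref{sec:frames}.

We use the theorem of~\cite{CSS} as a black box. Our constants are therefore very large, and we do not recover the sharp constant of~\cite{LW} for $P_7$.

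Diamond-free graphs with no odd hole are perfect~\cite{Tu}, and graphs with no long odd hole are $\chi$-bounded~\cite{CSSS}. This suggests the following question, which we leave open. The line graphs of complete bipartite graphs show that Theorem~\ref{thm:degree} does not extend to this setting.

\begin{problem}
For fixed $\ell$, is $\chi-\omega$ bounded on diamond-free graphs with no odd hole of length at least $\ell$?
\end{problem}

\section{Preliminaries and shared vertices}

Fix $\ell\ge4$, and call a hole \emph{long} if its length is at least $\ell$. For $s\ge0$, let $\G_s$ be the class of $(K_{s+3}-e)$-free graphs with no long hole. We write $N(v)$ for the neighborhood of $v$, and $N[A]$ for the set of vertices that lie in $A$ or have a neighbor in $A$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A set is \emph{connected} if it is nonempty and induces a connected graph.

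\subsection{Long holes}

\begin{theorem}[Chudnovsky, Scott and Seymour~\cite{CSS}]\label{thm:CSS}
For every $k\ge1$ there is a positive integer $f(k)$, depending only on $k$ and $\ell$, such that every graph with no long hole and clique number at most $k$ is $f(k)$-colorable.
\end{theorem}

\begin{lemma}\label{lem:close}
Let $G$ have no long hole.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $P$ be an induced path with at least $\ell-1$ vertices, and let $D$ be a connected set disjoint from $P$ and anticomplete to its interior. Then at most one end of $P$ has a neighbor in $D$.
\item Contracting a connected set to a single vertex creates no long hole.
\end{enumerate}
\end{lemma}

\begin{proof}
If both ends have neighbors in $D$, take a shortest path between them with interior in $D$. Together with $P$ it forms a long hole. This proves~(a). A long hole created by a contraction must use the new vertex, and deleting that vertex leaves a path that violates~(a).
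\end{proof}

\subsection{Maximal cliques}

\begin{lemma}\label{lem:basic}
Let $G\in\G_s$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A vertex outside a maximal clique has at most $s$ neighbors in it.
\item A clique with more than $s$ vertices lies in exactly one maximal clique.
\item If $s\ge1$, then $G[N(v)]\in\G_{s-1}$ for every vertex $v$. If $s=0$, every component of $G$ is complete.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex $v$ outside a maximal clique $Q$ has a nonneighbor in $Q$. These two vertices and $s+1$ neighbors of $v$ in $Q$ would induce $K_{s+3}-e$. This gives~(a), and (b) follows. For~(c), adding a universal vertex to $K_{s+2}-e$ gives $K_{s+3}-e$, and $K_3-e=P_3$.
\end{proof}

\begin{lemma}\label{lem:overlap}
Every family of maximal cliques of a graph $G\in\G_s$ can be ordered so that each member has at most $\ell s^2$ vertices in the union of the earlier members.
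\end{lemma}

\begin{proof}
It suffices to show that every nonempty family $\F$ of maximal cliques has a member with at most $\ell s^2$ vertices in other members. We can then place that member last and repeat. We use induction on $s$. The case $s=0$ is clear, so let $s\ge1$. We may assume that no member is a singleton.

Choose a longest induced path $P=v_1\cdots v_k$ for which
\[
\F'=\{Q\in\F:Q\cap V(P)=\{v_k\}\}
\]
is nonempty. Such a path exists, since $k=1$ is allowed. The sets $Q\setminus\{v_k\}$ with $Q\in\F'$ are distinct maximal cliques of $G[N(v_k)]$. By induction, some $Q\in\F'$ has at most $\ell(s-1)^2$ vertices, other than $v_k$, in other members of $\F'$.

Suppose that $v\in Q\setminus\{v_k\}$ lies in some $Q'\in\F\setminus\F'$. We claim that $v$ is adjacent to some $v_i$ with $i<k$. Otherwise $Q'$ contains none of $v_1,\dots,v_{k-1}$, and hence $v_k\notin Q'$ because $Q'\notin\F'$. Then $v_1\cdots v_kv$ contradicts the choice of $P$.

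Take the largest such $i$. The cycle $vv_i\cdots v_kv$ is induced, so $k-i\le\ell-3$. The vertices $v_1,\dots,v_{k-1}$ lie outside $Q$, so Lemma~\ref{lem:basic}(a) leaves at most $(\ell-3)s$ choices for $v$. In total, $Q$ has at most $\ell(s-1)^2+1+(\ell-3)s\le\ell s^2$ vertices in other members.
\end{proof}

\section{Cliques covered by a stable set}\label{sec:frames}

Let $\sigma\ge1$ be an integer. A \emph{$\sigma$-frame} in a graph is a pair $(X,\R)$ such that
\begin{itemize}
\item $X$ is a stable set;
\item $\R$ is a family of pairwise anticomplete cliques, all disjoint from $X$; and
\item each vertex of $X$ has at most $\sigma$ neighbors in each member of $\R$.
\end{itemize}
A vertex is \emph{covered} if it has a neighbor in $X$. Put $K(\sigma)=2^{\ell+1}\sigma$.

\subsection{A linear bound}

\begin{lemma}\label{lem:frame}
Let $(X,\R)$ be a $\sigma$-frame in a graph $J$ with no long hole, and let $K=K(\sigma)$. If every member of $\R$ has at least $K$ covered vertices, then $|\R|\le2K|X|$.
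\end{lemma}

\begin{proof}
Take a counterexample with $|X|$ minimum. Then $\R$, and hence $X$, is nonempty. Shrink each member of $\R$ to exactly $K$ covered vertices, and delete all vertices of $J$ outside $X\cup\bigcup\R$. For $v\notin X$, let $R(v)$ be the member containing $v$. Then
\begin{equation}\label{eq:nbrs}
N(v)\subseteq R(v)\cup X.
\end{equation}
Since $\sigma(2^{\ell+1}-2)<K-1$, we also have the following.
\begin{enumerate}[label=$(\ast)$]
\item If $v\notin X$ and $Z$ is a set of at most $2^{\ell+1}-2$ vertices, then some vertex of $R(v)\setminus\{v\}$ has no neighbor in $X\cap Z$.
\end{enumerate}

\emph{Pieces and systems.} A \emph{piece} is a connected set $B$ together with an integer $j\ge2$, its \emph{rank}, and two distinct vertices of $B\setminus X$, its \emph{ends}. We require that $|B|<2^j$ and that $J[B]$ contains an induced path between the ends with at least $j$ vertices.

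A \emph{system} is a pair $(A,\B)$ with the following properties, where $W=A\cup\bigcup\B$.
\begin{enumerate}[label=(S\arabic*)]
\item $A$ is empty or connected, and $|A|<2^\ell$.
\item $\B$ is a nonempty family of pieces of rank less than $\ell$, anticomplete to each other and to $A$.
\item For each end $e$ of a piece in $\B$, we have $R(e)\cap W=\{e\}$.
\item For each end $e$ of a piece in $\B$, every vertex of $R(e)\setminus\{e\}$ has a neighbor in $X\cap W$.
\end{enumerate}
By (S3), different ends lie in different members of $\R$.

\emph{A system exists.} For $x\in X$, let $\R_x$ consist of the members of $\R$ that contain a vertex whose only neighbor in $X$ is $x$. The frame $(X\setminus\{x\},\R\setminus\R_x)$ satisfies the hypothesis of the lemma, so minimality gives $|\R_x|>2K$. Each member of $\R$ belongs to at most $K$ of the families $\R_x$. Thus any $i$ of these families have at least $2i$ members between them. By Hall's theorem we can select two members from each $\R_x$, with no member selected twice.

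In the two members selected for $x$, take vertices $a_x$ and $b_x$ whose only neighbor in $X$ is $x$. The sets $\{a_x,x,b_x\}$ are pairwise anticomplete pieces of rank two, with ends $a_x,b_x$. Their union contains $X$, so with $A=\emptyset$ they form a system.

\emph{Merging two pieces.} Choose a system $(A,\B)$ with $|\B|$ minimum. By $(\ast)$ and (S4), we have $|\B|\ge2$. Let $Y\in\B$ have minimum rank. The pair $(A,\B\setminus\{Y\})$ is not a system, so it violates (S4). Hence there are a piece $B\ne Y$, with ends $a,b$, and a vertex $w\in R(a)\setminus\{a\}$ all of whose neighbors in $X\cap W$ lie in $Y$. By (S3), (S4) and~\eqref{eq:nbrs}, the vertex $w$ lies outside $W$, has a neighbor in $Y$, and has no neighbor in $W\setminus Y$ except $a$.

Let $j$ be the rank of $B$, let $a'$ be an end of $Y$, and put $B'=B\cup\{w\}\cup Y$. This set is connected and anticomplete to $A$ and to the other pieces. The rank of $Y$ is at most $j$, so $|B'|\le2(2^j-1)+1<2^{j+1}$. Follow the given induced path of $B$ from $b$ to $a$, step to $w$, and continue along a shortest path from $w$ to $a'$ in $J[Y\cup\{w\}]$. The resulting path $P$ is induced and has more than $j$ vertices. So $B'$ is a piece of rank $j+1$ with ends $b,a'$.

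Suppose that $j+1<\ell$, and replace $B$ and $Y$ by $B'$. The only vertex added to $W$ lies in $R(a)$, and $a$ is no longer an end. We thus obtain a system with fewer pieces, a contradiction. Therefore $j+1=\ell$.

\emph{Passing to one side.} By $(\ast)$, choose $p\in R(b)\setminus\{b\}$ and $q\in R(a')\setminus\{a'\}$ with no neighbor in $X\cap(A\cup B')$. By (S3) and~\eqref{eq:nbrs}, adding $p$ and $q$ to the two ends of $P$ gives an induced path. By (S4), each of $p,q$ has a neighbor in a piece of $\B\setminus\{B,Y\}$. Every such piece lies in a single component of $J-N[B']$, and so does $A$ if it is nonempty. By Lemma~\ref{lem:close}(a), no component of $J-N[B']$ contains neighbors of both $p$ and $q$. Consequently some component $D$ of $J-N[B']$ contains a piece and is disjoint from $A$.

Let $\B^*$ be the family of pieces of $\B$ contained in $D$. We claim that $(B',\B^*)$ is a system. Conditions (S1)--(S3) hold by the preceding paragraphs. For (S4), let $e$ be an end of a piece of $\B^*$, and let $v\in R(e)\setminus\{e\}$. Note that $R(e)$ is disjoint from $B'$. If $v$ has a neighbor in $B'$, then that neighbor lies in $X$ by~\eqref{eq:nbrs}, as required.

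Otherwise $v\in D$, since $v$ is adjacent to $e\in D$. Let $x$ be a neighbor of $v$ in $X\cap W$. Then $x\in W\setminus B'$, so $x\notin N[B']$, and hence $x\in D$. As $D$ is disjoint from $A$, the vertex $x$ lies in a piece of $\B^*$. This proves the claim. Since $|\B^*|<|\B|$, we have a contradiction.
\end{proof}

\subsection{Cliques with many covered vertices}

\begin{corollary}\label{cor:frame}
Let $(X,\R)$ be a $\sigma$-frame in a graph with no long hole. Put $\gamma(\sigma)=8\sigma K(\sigma)^2$, and let $k\ge\gamma(\sigma)$. Then at most $\gamma(\sigma)|X|/k$ members of $\R$ have at least $k$ covered vertices.
\end{corollary}

\begin{proof}
Write $K=K(\sigma)$, and let $M$ be the number of such members. Form $X'$ by keeping each vertex of $X$ independently with probability $p=2\sigma K/k\le1$.

Let $R\in\R$ have at least $k$ covered vertices, and choose a neighbor in $X$ for each of them. No vertex is chosen more than $\sigma$ times, so there is a matching of size at least $k/\sigma$ between $R$ and $X$. The number of its edges that meet $X'$ is binomial with mean $\mu\ge2K$. By Chebyshev's inequality, this number is less than $K$ with probability at most $4/\mu\le1/2$.

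By Lemma~\ref{lem:frame}, at most $2K|X'|$ members have at least $K$ vertices covered by $X'$. Taking expectations gives $M/2\le2Kp|X|$, which is the required bound.
\end{proof}

\section{Anticomplete subcliques}\label{sec:anti}

\subsection{A tree of layers}

Let $G$ be connected. We construct a rooted tree in which each node $t$ has a connected set $C_t$ and a nonempty \emph{layer} $L_t\subseteq C_t$. At the root, $C_t=V(G)$ and $L_t$ is a single vertex. A node $t$ has one child $t'$ for each component $C_{t'}$ of $G[C_t\setminus L_t]$. Since $C_t$ is connected, we can choose $r_{t'}\in L_t$ with a neighbor in $C_{t'}$. Put $L_{t'}=N(r_{t'})\cap C_{t'}$.

The layers partition $V(G)$, and $C_t$ is the union of the layers of $t$ and its descendants. If neither of $t,t'$ is an ancestor of the other, then $C_t$ and $C_{t'}$ are anticomplete. If $t_0,t_1,\dots,t_j$ is a path descending from the root, then $r_{t_i}$ has no neighbor in $C_{t_{i+1}}$ for $1\le i<j$. In particular, $r_{t_1}\cdots r_{t_j}$ is an induced path of $G$. Put $h=2\ell+1$.

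\begin{lemma}\label{lem:window}
Let $G\in\G_s$ be connected, let $R$ be a clique, and let $t$ be a node. At most $\ell s$ vertices of $R$ both have a neighbor in $C_t$ and lie in the layer of an ancestor at least $h$ levels above $t$.
\end{lemma}

\begin{proof}
We may assume that $R$ is a maximal clique. Let $t_0,\dots,t_j=t$ be the path from the root, where we may assume $j\ge h$, and write $r_i=r_{t_i}$. The clique $R$ contains at most two of the $h$ vertices $r_{j-h+1},\dots,r_j$, and if it contains two then they are consecutive. So there is $p$ with $j-h\le p\le j-\ell$ such that $r_{p+1},\dots,r_{p+\ell}$ all lie outside $R$. By Lemma~\ref{lem:basic}(a), it suffices to show that each vertex in question is adjacent to one of these $\ell$ vertices.

Suppose that $u\in L_{t_i}$, with $i\le j-h$, has a neighbor in $C_t$ and is adjacent to none of them. We have $u\ne r_{i+1}$, because $r_{i+1}$ has no neighbor in $C_t$. Hence $i\ge1$, the vertex $u$ is not on the path $r_1\cdots r_j$, and $u$ is adjacent to $r_i$. Take the largest $p'\le p$ such that $u$ is adjacent to $r_{p'}$. Then $ur_{p'}\cdots r_{p+\ell}$ is an induced path disjoint from $C_{t_{p+\ell}}$. Both its ends have neighbors in this set, and its interior has none. This contradicts Lemma~\ref{lem:close}(a).
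\end{proof}

\subsection{Separated families}

A family of pairwise disjoint nonempty cliques is \emph{separated} if no two members have a clique as their union. By Lemma~\ref{lem:basic}(b), a separated family in a graph of $\G_s$ stays separated when its members are replaced by subsets with more than $s$ vertices.

\begin{lemma}\label{lem:anti}
For every $s\ge0$ there is a positive integer $b_s$, depending only on $s$ and $\ell$, with the following property. Let $\R$ be a separated family in a graph $G\in\G_s$, with all members of size at least $b_s$. Then at least $|\R|/b_s$ members $R$ have subsets $R^*$ such that $|R^*|\ge|R|/b_s$ and the sets $R^*$ are pairwise anticomplete.
\end{lemma}

\begin{proof}
For $s=0$ the members lie in different components, so take $b_0=1$. For $s\ge1$ we use induction, and put
\[
b=b_{s-1},\qquad \gamma=\gamma(\ell s),\qquad k=4\gamma hb,\qquad b_s=4hbk.
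\]
We may assume that $V(G)=\bigcup\R$ and, by treating components separately, that $G$ is connected. Let $m=|\R|$, and take a tree of layers. Any set of pairwise incomparable nodes has size at most $m$, since no clique meets two of the corresponding sets $C_t$.

\emph{Edges within a layer.} Let $R\in\R$. The layers that meet $R$ lie along one path from the root. Apply Lemma~\ref{lem:window} to the deepest of them. It shows that all but at most $\ell s\le|R|/2$ vertices of $R$ lie in $h$ layers. So some layer contains a subset of $R$ of size at least $|R|/(2h)\ge2bk$. Fix one such subset for each $R$. These subsets form a separated family, and none lies in the root layer.

Every other layer is contained in a neighborhood, so it induces a graph in $\G_{s-1}$. Apply the induction hypothesis in each layer. For at least $m/b$ members $R$ we obtain a clique $R'\subseteq R$, contained in one layer, with
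\[
|R'|\ge\frac{|R|}{2hb}\ge2k,
\]
such that the cliques $R'$ in any one layer are pairwise anticomplete.

\emph{Edges between distant layers.} For a node $t$, let $\Delta_t$ be the set of its descendants exactly $h$ levels below it. Call a vertex of $L_t$ \emph{deep} if it has a neighbor in $C_{t'}$ for some $t'\in\Delta_t$. Call $R'$ \emph{bad} if it has at least $k$ deep vertices.

Fix $t$, and contract each set $C_{t'}$ with $t'\in\Delta_t$ to a vertex. By Lemma~\ref{lem:close}(b), the resulting graph has no long hole. By Lemma~\ref{lem:window}, the new vertices and the cliques $R'\subseteq L_t$ form an $\ell s$-frame. So $L_t$ contains at most $\gamma|\Delta_t|/k$ bad cliques, by Corollary~\ref{cor:frame}. It contains none if $|\Delta_t|\le1$, since $k>\ell s$. In either case it contains at most $(2\gamma/k)\max\{|\Delta_t|-1,0\}$ bad cliques.

The nodes whose depth has a given residue modulo $h$ form a rooted forest in which $\Delta_t$ is the set of children of $t$. The sum of $\max\{|\Delta_t|-1,0\}$ over this forest is at most its number of leaves, and hence at most $m$. Summing over the residues, there are at most $2\gamma hm/k=m/(2b)$ bad cliques.

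\emph{Choosing a residue.} At least $m/(2b)$ cliques $R'$ are not bad. Keep at least $m/(2hb)$ of them whose layers have the same depth modulo $h$. Delete the deep vertices from each to obtain $R^*$, so that $|R^*|\ge|R'|/2\ge|R|/b_s$.

Two sets $R^*$ in the same layer, or in the layers of incomparable nodes, are anticomplete. In the remaining case one node is an ancestor of the other, at least $h$ levels above it. An edge between the two sets would then have a deep upper end, so there is no such edge.
\end{proof}

\section{A vertex of small degree}\label{sec:degree}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $s=n-3\ge1$, and put
\[
a=\ell s^2,\quad b=b_s,\quad K=K(s),\quad g=f(a+1),\quad
\varepsilon=\frac1{8bK},\quad d=2a+\frac{16bsgK}{\varepsilon}.
\]
Suppose that $G\in\G_s$ is nonnull, and that every vertex lies in a clique of size $d$ and has degree at least $\omega+d$, where $\omega=\omega(G)$.

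\emph{The cliques.} Let $Q_1,\dots,Q_m$ be the maximal cliques of size at least $d$, ordered as in Lemma~\ref{lem:overlap}. They cover $V(G)$, so $|V(G)|\le m\omega$. The sets $Q_i\setminus(Q_1\cup\dots\cup Q_{i-1})$ have size at least $|Q_i|-a\ge|Q_i|/2$, which exceeds both $s$ and $b$. By Lemma~\ref{lem:basic}(b) they form a separated family. Lemma~\ref{lem:anti} gives a set $I$ of at least $m/b$ indices and pairwise anticomplete cliques $R_i\subseteq Q_i$, for $i\in I$, with $|R_i|\ge|Q_i|/(2b)$.

\emph{A random set.} Now order \emph{all} maximal cliques of $G$ as in Lemma~\ref{lem:overlap}. Partition $V(G)$ into classes according to the first maximal clique containing each vertex. Let $p=\varepsilon/\omega$. Independently for each class $S$, select at most one vertex: each vertex of $S$ with probability $p$, and none with probability $1-p|S|$. Let $Z$ be the selected set. Each vertex belongs to $Z$ with probability $p$, and two distinct vertices both belong to $Z$ with probability at most $p^2$. In particular,
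\begin{equation}\label{eq:Z}
\mathbb E|Z|\le\varepsilon m.
\end{equation}
A maximal clique has at most $a$ vertices outside its own class. Hence $\omega(G[Z])\le a+1$, and $G[Z]$ is $g$-colorable by Theorem~\ref{thm:CSS}.

Call $i\in I$ \emph{good} if $Z\cap Q_i=\emptyset$ and at least $gK$ vertices of $R_i$ have a neighbor in $Z$.

\emph{Each index is good with probability at least $1/2$.} Fix $i\in I$, and let $q=|Q_i|$. Every vertex of $R_i$ has at least $\omega-q+d$ neighbors outside $Q_i$, and every vertex outside $Q_i$ has at most $s$ neighbors in $Q_i$. By Hall's theorem there are pairwise disjoint sets $T_v\subseteq N(v)\setminus Q_i$, for $v\in R_i$, each of size
\[
\tau=\left\lfloor\frac{\omega-q+d}{s}\right\rfloor\ge\frac{\omega-q+d}{2s}.
\]
Since $d\le q\le\omega$, we have $p\tau\le\varepsilon$ and $q(\omega-q+d)-d\omega=(q-d)(\omega-q)\ge0$. Thus $\lambda=|R_i|p\tau$ satisfies
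\[
\lambda\ge\frac{\varepsilon\,q(\omega-q+d)}{4bs\omega}\ge\frac{\varepsilon d}{4bs}\ge4gK.
\]

Let $U$ be the number of sets $T_v$ that meet $Z$. Each does so with probability at most $p\tau$ and at least $p\tau-\binom\tau2p^2\ge(1-\varepsilon/2)p\tau$. Two of them both do so with probability at most $(p\tau)^2$. Therefore
\[
(1-\varepsilon/2)\lambda\le\mathbb EU\le\lambda,\qquad
\operatorname{Var}U\le\lambda^2+\lambda-(\mathbb EU)^2\le\lambda+\varepsilon\lambda^2.
\]
As $\mathbb EU\ge3\lambda/4$, Chebyshev's inequality gives $\mathbb P(U<\lambda/4)\le4/\lambda+4\varepsilon$. Also $Z$ meets $Q_i$ with probability at most $\varepsilon$. Since $K\ge32$, the index $i$ fails to be good with probability at most $4/\lambda+5\varepsilon<1/2$.

\emph{Counting good indices.} For any outcome $Z$, partition $Z$ into stable sets $Z_1,\dots,Z_g$. Assign each good index $i$ to a set $Z_j$ in which at least $K$ vertices of $R_i$ have neighbors. Since $Z\cap Q_i=\emptyset$ for good $i$, each $Z_j$ forms an $s$-frame with the cliques assigned to it. By Lemma~\ref{lem:frame}, there are at most $2K|Z|$ good indices. Taking expectations and using~\eqref{eq:Z}, we obtain
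\[
\frac m{2b}\le\frac{|I|}2\le2K\varepsilon m=\frac m{4b}.
\]
This is impossible, since $m\ge1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:dichotomy}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d$ be given by Theorem~\ref{thm:degree}, and delete the vertices of $G$ one at a time as follows. If the current graph has a vertex in no clique of size $d$, delete such a vertex and put it in $A$. Otherwise delete a vertex of current degree less than $\omega(G)+d$, and put it in $B$.

The set $A$ contains no clique of size $d$, since the first deleted vertex of such a clique could not have been put in $A$. So $G[A]$ is $f(d)$-colorable. Greedy coloring of $G[B]$, in the reverse order of deletion, uses at most $\omega(G)+d$ further colors. Hence $\chi(G)\le\omega(G)+d+f(d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
\emph{Sufficiency.} It is enough to consider graphs with no long hole. The $P_4$-free graphs are perfect~\cite{Sei}. Every component of a paw-free graph is triangle-free or complete multipartite~\cite{Ol}, so in this case $\chi\le\max\{\omega,f(2)\}$. The remaining case is Theorem~\ref{thm:main}.

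\emph{Four families.} For necessity we use four families with unbounded $\chi-\omega$, indexed by $m\ge2$. All their members are $P_7$-free and have no hole of length at least seven.
\begin{enumerate}[label=(\roman*)]
\item The complement of $m$ disjoint copies of $C_5$ has $\omega=2m$ and $\chi=3m$.
\item The complement of $m$ disjoint copies of $C_7$ has $\omega=3m$ and $\chi=4m$.
\item Substituting $K_m$ for each vertex of $C_5$ gives $\omega=2m$ and $\chi\ge5m/2$.
\item The graph $M_m$ has vertices $a_{ij}$ and $b_{ij}$ for $1\le i,j\le m$. Its edges are $a_{ij}a_{i'j'}$ for $i\ne i'$, $b_{ij}b_{i'j'}$ for $j\ne j'$, and all $a_{ij}b_{ij}$.
\end{enumerate}
The graphs in (i)--(iii) have no stable set of size three, so they are $P_5$-free and have no hole longer than five.

The graph $M_m$ consists of two complete $m$-partite graphs, its \emph{sides}, joined by a perfect matching. No matching edge lies in a triangle, so $\omega(M_m)=m$. Consider a $k$-coloring in which $\alpha$ parts of the first side and $\beta$ parts of the second are monochromatic. Different parts of one side use disjoint sets of colors, so $k\ge2m-\alpha$ and $k\ge2m-\beta$. Any two parts of $M_m$ are joined by an edge, so $k\ge\alpha+\beta$. Adding the three inequalities gives $\chi(M_m)\ge4m/3$.

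Suppose that $M_m$ has an induced path or hole $P$ with at least seven vertices. Some side contains at least four of them. They induce a complete multipartite graph with maximum degree at most two and no $C_4$, so they form a stable set. Each of them then has degree at most one in $P$, which is impossible.

\emph{Necessity.} Suppose that $\chi-\omega$ is bounded on either class in the theorem. Then $H$ is an induced subgraph of a member of each of the four families. By (i) and (ii), each component of the complement $\overline H$ is a path with at most four vertices. In the complement of a graph from~(iii), no two edges are anticomplete, and every vertex has a neighbor in every induced $P_4$. So either $\overline H=P_4$, in which case $H=P_4$, or $\overline H$ consists of a path $P_j$ with $j\le3$ and $r\ge0$ further isolated vertices.

If $j\le2$, then $H$ is an induced subgraph of some $K_n-e$. If $j=3$ and $r\le1$, then $H$ is an induced subgraph of the paw. Finally, suppose that $j=3$ and $r\ge2$. Then $H$ is connected and each of its edges lies in a triangle, so an induced copy of $H$ in $M_m$ lies within one side. But $H$ is not complete multipartite, a contradiction.
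\end{proof}

\end{document}
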